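\documentclass[10pt]{amsart}

\usepackage[sc]{mathpazo}
\usepackage{mathtools,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\tX}{\tilde{X}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
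\DeclareMathOperator{\coker}{coker}

\title{Miyazawa's Invariant, Conjugate Perturbations, and Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuhrman's formula for Miyazawa's invariant $|\deg|$ as a Lefschetz number on reduced monopole Floer homology. By placing conjugate perturbations on the two ends of a cobordism, we carry out the whole argument in the usual complex of Kronheimer and Mrowka. No equivariant transversality or Morse--Bott theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Miyazawa's invariant $|\deg|$ counts Seiberg--Witten solutions fixed by an antilinear involution. It comes from the real Bauer--Furuta invariant of \cite{KMT}, and it detects exotic projective planes in $S^4$ \cite{Miy}. Kuhrman \cite{Kuh} showed that for a 2-knot bounding a rational homology ball it can be read off from ordinary monopole Floer homology. We give a simpler proof of his theorem.

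Let $X$ be a smooth, closed, oriented 4-manifold with the integral homology of $S^1\times S^3$. Its connected double cover $\tX$ has a unique real spin$^c$ structure, and hence an invariant $|\deg(\tX)|$. If $X$ is the surgery on a 2-knot $\cS\subset S^4$, this number is $|\deg(\cS)|$ \cite[Proposition~7.3]{MPT}, and a Seifert solid for $\cS$ closes up to a hypersurface generating $H_3(X;\Z)$. Such a hypersurface $Y$ inherits a spin structure $\fs$, so conjugation defines an automorphism $\jmath_*$ of the reduced monopole Floer homology $HM(Y,\fs)$. We write $\Tr$ for the Lefschetz number over $\Q$ with respect to the canonical mod 2 grading.

\begin{theorem}[Kuhrman]\label{thm:main}
Let $Y\subset X$ be an oriented rational homology sphere generating $H_3(X;\Z)$. Let $W:Y\to Y$ be the spin cobordism obtained by cutting $X$ along $Y$, with its canonical homology orientation, and let $W_*$ be the map it induces on $HM(Y,\fs)$. Then
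\[
|\deg(\tX)|=\big|1+2\Tr\big(\jmath_*(W_*-1)\big)\big|.
\]
\end{theorem}

The theorem covers every 2-knot which bounds a rational homology ball. Since $HM$ vanishes for an $L$-space, it has the following consequence, also from \cite{Kuh}.

\begin{corollary}
A 2-knot in $S^4$ with a punctured $L$-space as a Seifert solid has $|\deg|=1$.
\end{corollary}

The proof in \cite{Kuh} realizes $\jmath_*$ on the complex of a $\mathrm{Pin}(2)$-equivariant perturbation. Such perturbations are degenerate. One must therefore develop F.~Lin's Morse--Bott theory \cite{FLin18} over $\Z$, with oriented $\delta$-chains, cobordism maps and invariance, and then pass to a spectral sequence in order to take traces. We use none of this.

Our first observation is that the perturbation need not be equivariant. A real configuration on $\tX$ is a configuration on $W$ whose ends are matched by conjugation. So we may put a generic perturbation on one end of $W$ and its conjugate on the other (Section~\ref{sec:floer}). Our second observation is that the term $-1$ in the formula is the product cobordism. Subtracting its chain map from that of $W$ cancels all reducible generators, and the Hopf trace formula applies directly. What remains is one neck-stretching argument, which we give in Section~\ref{sec:counts}. There a single integration by parts supplies the estimate for gluing, the estimate isolating the reducible, and the homotopy used to compare signs. We do not need the generic metric theorem on $W$ from \cite{LRS}, or any result of \cite{Kuh}.

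Several ingredients have earlier sources. Computing a monopole count as a Lefschetz number by stretching a non-separating neck is due to Fr{\o}yshov \cite{Fro08,Fro10} and to Lin, Ruberman and Saveliev \cite{LRS}. Section~\ref{sec:gluing} follows their strategy, as does \cite{Kuh}, with the gluing method of \cite{Don}. Viewing real monopoles on a double cover as twisted monopoles on the base is the approach of \cite{Nak}, also used in \cite{Kuh}. Conjugation composed with a continuation map is the basis of involutive Floer homology \cite{HM,FLin16}. The deformation from matching conditions to spectral boundary conditions is a device from index theory \cite{BL,BB}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Real Structures as Matching Conditions}
Fix a spin structure on $X$ and a metric which is a product near $Y$. On a spin manifold we write configurations as $(a,\phi)$, where the imaginary 1-form $a$ is measured from the spin connection, and we put $\theta=(0,0)$. Conjugation is the map
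\[
\jmath(a,\phi)=(-a,\phi\cdot j).
\]
It preserves the Seiberg--Witten equations and the Chern--Simons--Dirac functional $\cL$. Its square is the gauge transformation $-1$.

Let $\iota$ be the deck transformation of $\tX$. The real structure is $I(\phi)_{\iota x}=(v(x)\phi_x)\cdot j$, where $v:\tX\to S^1$ is the lift of a circle-valued function dual to $Y$ and satisfies $v\circ\iota=-v$. Take $v=1$ near one lift of $Y$, and restrict to the copy of $W$ which begins there. Real configurations on $\tX$ then become configurations on $W$ whose outgoing end is glued to the incoming end by $\jmath$. We call these \emph{twisted} configurations on $X$. For functions and forms the gluing map is $-1$, and for gauge transformations it is complex conjugation.

By Mayer--Vietoris, $b_1(W)=b_2(W)=0$. From now on $W$ may be any connected spin cobordism from $(Y,\fs)$ to itself with this property, and $X$ is obtained by identifying its ends. In particular, we allow a product cobordism.

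The twisted gauge group is $\{\pm1\}\times\cG_0$, where $\cG_0$ consists of the exponentials of twisted imaginary functions. The Laplacian on twisted functions is invertible, so each $\cG_0$-orbit meets the slice $d^*a=0$ exactly once.

\subsection{The Degree}\label{sec:degree}
Fix $k\geq3$. Let $\fF$ be the Seiberg--Witten map on twisted configurations, and put
\[
\mu(a,\phi)=(-d^*a,\fF(a,\phi)),\qquad \mu:L^2_k\to L^2_{k-1}.
\]
This is a linear elliptic operator plus a compact map. Its index is zero, because the twisting is flat and $\chi(X)=\sigma(X)=0$. Its zero set is the framed real moduli space, which is compact. Choose an invertible operator $Q$ differing from the linear part of $\mu$ by a compact operator. The Leray--Schauder degree of $Q^{-1}\mu$ is, up to sign, the degree of the finite-dimensional approximations of $\mu$. For $X$ as in Theorem~\ref{thm:main}, this says that
\[
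|\deg(\tX)|=|\deg(Q^{-1}\mu)|.
\]
The right side does not depend on the metric.

The determinant line of an invertible operator has a tautological orientation. Over a contractible family of Fredholm operators containing $Q$, orient the determinant line bundle by continuation from $Q$. The \emph{sign} of an invertible member of the family compares this orientation with its tautological one. A nondegenerate zero of $\mu$ contributes the sign of its linearization to $\deg(Q^{-1}\mu)$.

\section{Monopole Floer Homology with Conjugate Perturbations}\label{sec:floer}

\subsection{Perturbations and Moduli Spaces}\label{sec:pert}
A generic metric on $Y$ has no harmonic spinors \cite[Theorem~1.1]{ADH}. Fix one, and let $\lambda>0$ be the least absolute value of an eigenvalue of the Dirac operator $D_Y$. A tame perturbation is \emph{nice} if it vanishes at all reducible configurations. Its linearization at $\theta$ then acts only on spinors and is complex linear. We call it \emph{small} if this linearization has $L^2$ operator norm at most $\lambda/4$. Small, nice, admissible perturbations exist \cite[Proposition~2.8]{JLin}, \cite[\S2.2]{LRS}. Fix one and call it $\fq$.

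The perturbed functional $\cL_\fq$ has finitely many critical points, of which only $\theta$ is reducible. Over $\theta$ in the blow-up lie critical points $\theta_i$, $i\in\Z$, one for each eigenvalue of the perturbed Dirac operator. Those with $i\geq0$ belong to positive eigenvalues and are boundary-stable. Normalize the grading by
\[
\gr\theta_i=2i\quad(i\geq0),\qquad \gr\theta_i=2i+1\quad(i<0).
\]
Its reduction mod 2 is the canonical grading. The conjugate perturbation $\bar\fq=\jmath_*\fq$ is also small, nice and admissible, and its critical points are the $\jmath\fa$.

Let $W_T$ be $W$ with a cylinder of length $T\leq\infty$ attached at each end. \emph{We use $\fq$ on the incoming end and $\bar\fq$ on the outgoing end.} As in \cite[\S24.1]{KM}, these are cut off in collars of $\partial W$, where an auxiliary perturbation $\fp_0$ is added. A generic $\fp_0$ makes all moduli spaces $M(\fa,W,\jmath\fb)$ on $W_\infty$ regular \cite[\S24.4]{KM}. We may take $\fp_0$ small and nice. Indeed, the transversality argument at an irreducible solution can use cylinder functions supported away from the reducibles. At the reducible, $d^+$ is already onto because $b^+(W)=0$, and the Dirac equation is handled by functions quadratic in the spinor.

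The unperturbed Dirac operator on $W_\infty$ has index zero, since $\sigma(W)=0$ and the eta invariants of the two ends cancel. Small perturbations do not change this. Hence $M(\fa,W,\jmath\fb)$ has formal dimension $\gr\fa-\gr\fb$. It follows that
\begin{equation}\label{eq:dirac}
\text{the perturbed Dirac operator on $W_\infty$ has no $L^2$ kernel.}
\end{equation}
For a nonzero element of the kernel would give a point of $M(\theta_i,W,\jmath\theta_l)$ with $i<0\leq l$, and this space is empty because it is unobstructed and has negative dimension.

We use three more standard facts from \cite{KM}. The \emph{drop} of a solution on a cylinder or on $W_R$ is the value of the perturbed functional at the incoming boundary minus its value at the outgoing boundary.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item\label{A} \cite[\S\S16.2, 24.5, 24.6]{KM} The drop of a trajectory is positive unless the trajectory is constant. The drop of a solution on $W$ is bounded below. Solutions on $W_R$, or on a finite cylinder, with bounded drop have a subsequence converging in the interior up to gauge. These statements remain true when the perturbation varies in a compact family. For the perturbation $\fq$, solutions with bounded drop on longer and longer cylinders subconverge to a broken trajectory.

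\item\label{B} \cite[\S13.4]{KM} A solution $\gamma$ on $[-2,2]\times Y$ which is sufficiently close to a nondegenerate critical point $\fa$ satisfies, in a suitable gauge,
\[
\|\gamma-\fa\|^2_{L^2_k([-1,1]\times Y)}\leq C\cdot\operatorname{drop}(\gamma).
\]

\item\label{C} \cite[\S\S10.9, 16.3]{KM} Suppose an irreducible solution of finite energy tends to $\theta$ along an end. Then its lift to the blow-up tends to some $\theta_i$, with $i\geq0$ on an outgoing end and $i<0$ on an incoming end.
\end{enumerate}

\subsection{Floer Homology and Conjugation}\label{sec:conj}
We work over $\Q$. The complex $\bar C(\fq)$ is generated by the $\theta_i$, with $\theta_i$ in degree $2i$, so its differential vanishes. The complex $\check C(\fq)=C^o\oplus C^s$ is generated by the irreducibles and the $\theta_i$ with $i\geq0$. By definition,
\[
HM(Y,\fs)=\coker\big(i_*:H_*(\bar C)\to H_*(\check C)\big).
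\]

The map $\jmath^{-1}$ identifies the moduli spaces for $\bar\fq$ with those for $\fq$. It gives isomorphisms $J:\check C(\bar\fq)\to\check C(\fq)$ and $J:\bar C(\bar\fq)\to\bar C(\fq)$ commuting with $i$. The automorphism $\jmath_*$ is induced by the continuation map from $\fq$ to $\bar\fq$ followed by $J$.

\begin{remark}\label{rmk:sign}
The orientation set $\Lambda(\fa)$ of a generator is defined by a path to a reducible base point. Different base points are compared using complex orientations, so the overall sign of $J$ depends on a base point; see \cite[\S\S20.3, 25.5]{KM}. The spin structure provides one, namely the spin connection with the splitting of $D_Y$ into positive and negative eigenspaces. As $\fq$ is small, this amounts to using $\theta_0$ and $\jmath\theta_0$ as base points, so that $J(\jmath\theta_0)=\theta_0$. In the Morse--Bott model of \cite{Kuh}, this is the sign for which $\jmath$ acts on the chains of a reducible $\mathbb{CP}^1$ by the antipodal map.
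\end{remark}

The cobordism $W$ gives degree-preserving chain maps $\bar m$ and $\check m$ from the complexes of $\fq$ to those of $\bar\fq$. The only reducible solution on $W_\infty$ before blowing up is $\theta$. So $M^{\mathrm{red}}(\theta_i,W,\jmath\theta_i)$ is the projectivized kernel of a weighted Dirac operator of complex index one, and by regularity it is a single point. With the canonical homology orientation, this point carries its complex orientation. Thus $\bar m$ is diagonal and \emph{does not depend on $W$}. Since also $\bar\partial=0$, the formula of \cite[\S25.3]{KM} reduces to
\begin{equation}\label{eq:matrix}
\check m=\begin{bmatrix} m^o_o&0\\ m^o_s&\bar m^s_s\end{bmatrix}.
\end{equation}
By the composition law, the endomorphism $f_W=J\check m$ of $\check C(\fq)$ induces $\jmath_*W_*$ on $HM(Y,\fs)$.

Consider the finite set
\[
\cM=\coprod_{\fa\text{ irreducible}}M(\fa,W,\jmath\fa).
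\]
A point $\gamma\in M(\fa,W,\jmath\fa)$ contributes a sign $\epsilon(\gamma)$ to the diagonal entry of $Jm^o_o$ at $\fa$. We put
\begin{equation}\label{eq:N}
N(W)=\Tr(Jm^o_o)=\sum_{\fa}\ \sum_{\gamma\in M(\fa,W,\jmath\fa)}(-1)^{\gr\fa}\epsilon(\gamma).
\end{equation}

\subsection{Closing Up the Cobordism}
Let $X_T$ be $W_T$ with its boundary components identified, and call $X_T\setminus W$ the \emph{neck}. Because $\jmath$ carries $\fq$ to $\bar\fq$, the perturbed equations on $W_T$ define equations for twisted configurations on $X_T$. For $\tau\in[0,1]$, let $\mu_\tau$ be the map of Section~\ref{sec:degree} on $X_T$ with $\tau$ times this perturbation added. The added term is a compact map $L^2_k\to L^2_{k-1}$.

\begin{lemma}\label{lem:energy}
For zeros of $\mu_\tau$, the drops across $W$ and along the neck are bounded independently of $T$ and $\tau$. For fixed $T$, the degree of $Q^{-1}\mu_\tau$ is defined and independent of $\tau$.
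\end{lemma}

\begin{proof}
The functionals are gauge invariant because $b_1(Y)=0$, and $\cL_{\tau\bar\fq}\circ\jmath=\cL_{\tau\fq}$. So the two drops add up to zero. Both are bounded below by \ref{A}, hence both are bounded. For fixed $T$, fact \ref{A} now shows that the zeros of all the $\mu_\tau$ form a compact set, and homotopy invariance of the degree applies.
\end{proof}

From now on $\fF$ denotes the fully perturbed Seiberg--Witten map.

\section{Twisted Monopoles and Traces}\label{sec:counts}

\subsection{A Family of Boundary Conditions}
For a configuration $\gamma$ with spinor $\Phi$, let $Q_\gamma$ be the linearization of $\fF$ together with the gauge-fixing operator
\[
\bfd_\gamma^*(a,\phi)=-d^*a+i\operatorname{Re}\langle i\Phi,\phi\rangle.
\]
At a constant trajectory $\fa$ it has the form $\partial_t+L_\fa$. The extended Hessian $L_\fa$ is self-adjoint and acts on triples $(b,c,\psi)$ on $Y$, where $a=b+c\,dt$. It is invertible if $\fa$ is irreducible, and $\ker L_\theta$ consists of the constants $c$. Let $\cH$ be the space of triples of class $L^2_{1/2}$, and let $\Pi_\fa$ be the spectral projection of $L_\fa$ for $(-\infty,0]$. The difference $\Pi_\fa-\Pi_\theta$ is compact on $\cH$.

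Define $r_0,r_1:L^2_1(W_T)\to\cH$ as follows: $r_0$ is restriction to the incoming boundary, and $r_1$ is restriction to the outgoing boundary followed by $\jmath^{-1}$. Let $Q$ be any compact perturbation of $Q_\theta:L^2_1(W_T)\to L^2(W_T)$, let $\Pi$ be any compact perturbation of $\Pi_\theta$, and let $s\in[0,1]$. Put
\[
P(Q,\Pi,s)=(Q,B),\qquad B=s(r_1-r_0)+(1-s)\big(\Pi r_1-(1-\Pi)r_0\big).
\]
For $s=1$ this is the twisted problem on $X_T$. For $s=0$ and $\Pi=\Pi_\fa$ it is the spectral boundary problem from $\fa$ to $\jmath\fa$.

Represent each $\gamma\in M(\fa,W,\jmath\fa)\subset\cM$ by a solution which differs from $\fa$ and $\jmath\fa$ on the two ends by terms in $L^2_k$. Cutting these terms off near $\partial W_T$ gives a twisted configuration $\gamma_T$ on $X_T$, with $\|\fF(\gamma_T)\|_{L^2_{k-1}}\to0$ as $T\to\infty$. In the next lemma we also allow $\gamma=\theta$, in which case $\gamma_T=\theta$ and $\fa=\theta$.

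\begin{lemma}\label{lem:linear}
Every $P(Q,\Pi,s)$ is Fredholm of index zero. For large $T$, the operator $P(Q_{\gamma_T},\Pi_\fa,s)$ is invertible for all $s\in[0,1]$. Moreover, there is a constant $C$ independent of $T$ such that
\begin{equation}\label{eq:uniform}
\|u\|_{L^2_k(X_T)}\leq C\|Q_{\gamma_T}u\|_{L^2_{k-1}(X_T)}
\end{equation}
for all twisted $u$ if $\gamma\in\cM$, and for all twisted spinors $u$ if $\gamma=\theta$.
\end{lemma}

\begin{proof}
Take $L=L_\fa$ and $\Pi=\Pi_\fa$, and transport sections on the outgoing end by $\jmath^{-1}$. Write $u_i^-=\Pi r_iu$ and $u_i^+=(1-\Pi)r_iu$. The condition $Bu=0$ reads
\[
u_1^-=su_0^-,\qquad u_0^+=su_1^+.
\]
If such a $u$ is supported in the two ends, integration by parts gives
\begin{equation}\label{eq:parts}
\begin{split}
\|(\partial_t+L)u\|^2&=\|\partial_tu\|^2+\|Lu\|^2+(1-s^2)\big(\langle Lu_1^+,u_1^+\rangle-\langle Lu_0^-,u_0^-\rangle\big)\\
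&\geq\|\partial_tu\|^2+\|Lu\|^2.
\end{split}
\end{equation}
With interior elliptic estimates, this shows that $Q_{\gamma_T}$ has finite-dimensional kernel and closed range on $\ker B$. Since $B$ is onto, $P$ is semi-Fredholm for all $s$. Its index is therefore the index at $s=1$, which is zero. Changing $Q$ or $\Pi$ is a compact perturbation, so the first claim follows.

Suppose $\gamma\in\cM$. Then $L$ is invertible, and the norm of $Q_{\gamma_T}-(\partial_t+L)$ outside $W_R$ tends to zero as $R\to\infty$, uniformly in $T$. For a fixed large $R$, inequality \eqref{eq:parts} and a cutoff give
\begin{equation}\label{eq:garding}
\|u\|_{L^2_1(W_T)}\leq C\big(\|Q_{\gamma_T}u\|_{L^2(W_T)}+\|u\|_{L^2(W_R)}\big)\qquad\text{when }Bu=0,
\end{equation}
with $C$ independent of $T$ and $s$. For large $T$ the last term can be omitted, at the cost of increasing $C$. Otherwise there would be $T_n\to\infty$, $s_n\in[0,1]$ and $u_n\in\ker B$ with $\|u_n\|_{L^2_1}=1$ and $\|Q_{\gamma_{T_n}}u_n\|\to0$. A weak limit of the $u_n$ would be nonzero, by \eqref{eq:garding} and Rellich's lemma, and would lie in the $L^2_1$ kernel of $Q_\gamma$ on $W_\infty$. This kernel vanishes because $\gamma$ is a regular point of a zero-dimensional moduli space. So $P$ is injective, hence invertible. The case $s=1$ and interior elliptic estimates give \eqref{eq:uniform}.

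For $\gamma=\theta$ the problem splits into a spinor part and a form part. The argument just given applies to the spinor part, by \eqref{eq:dirac}. Let $a$ be in the kernel of the form part. Since $d^*a=0$, the mean of $c$ has the same value $\kappa$ on every slice of both ends. Since $\jmath$ acts on forms by $-1$, the component of $Ba=0$ along $\ker L_\theta$ says that $(1+s)\kappa=0$. Thus $a$ is orthogonal to $\ker L_\theta$ on every slice, and \eqref{eq:garding} holds for $a$. If such $a\neq0$ existed for arbitrarily large $T$, the same limiting argument would give a nonzero $L^2$ harmonic 1-form on $W_\infty$. This is impossible as $b_1(W)=0$.
\end{proof}

\subsection{Gluing and Compactness}\label{sec:gluing}

\begin{proposition}\label{prop:gluing}
For large $T$, the gauge classes of twisted solutions on $X_T$ are the class of $\theta$ and one irreducible class for each $\gamma\in\cM$. The latter is represented by $\gamma_T+u_T$, where $\|u_T\|_{L^2_k}\to0$ as $T\to\infty$.
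\end{proposition}

\begin{proof}
Cover $X_T$ by $W_R$ and by overlapping cylinders of bounded length, and call these the \emph{pieces}. The equations are local in $t$ and smooth on each piece. So estimates on the nonlinear terms can be summed over the pieces, with constants independent of $T$.

\emph{Step 1: existence.} Let $\gamma\in\cM$. By \eqref{eq:uniform} and the contraction mapping principle, there is $\rho>0$ such that for all large $T$ the system
\[
\fF(\gamma_T+u)=0,\qquad \bfd_{\gamma_T}^*u=0
\]
has exactly one solution $u_T$ with $\|u_T\|_{L^2_k}\leq\rho$. Moreover $\|u_T\|_{L^2_k}\to0$. Distinct points of $\cM$ give distinct gauge classes for large $T$, since the solutions converge to them on compact sets.

The spinor $\Phi_T$ of $\gamma_T$ has norm bounded below on every piece. So $\bfd^*\bfd=\Delta+|\Phi_T|^2$ is uniformly invertible, and the slice theorem holds at $\gamma_T$ with a radius independent of $T$. Hence there is $\rho'>0$ such that every solution within $L^2_k$ distance $\rho'$ of $\gamma_T$ is gauge equivalent to $\gamma_T+u_T$.

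\emph{Step 2: limits.} Let $\xi_n$ be solutions on $X_{T_n}$ with $T_n\to\infty$. It remains to show that, along a subsequence, $\xi_n$ lies in one of the listed classes. By Lemma~\ref{lem:energy} and \ref{A}, we may assume that $\xi_n$ converges up to gauge on compact subsets of $W_\infty$ to a solution $\gamma$ from $\fa$ to $\jmath\fb$. We may also assume that it converges along the neck to a chain of nonconstant trajectories from $\fb$ to $\fa$, possibly empty. Here we work before blowing up, and we set $\gr\theta=0$.

If $\gamma$ is reducible, then $\gamma=\theta$ and $\fa=\fb=\theta$. The chain is then empty, because $\cL_\fq$ decreases along it.

Suppose $\gamma$ is irreducible. By \ref{C}, lifting an irreducible solution to the blow-up can only lower the grading of its incoming limit and raise that of its outgoing limit. It strictly lowers the former if that limit is $\theta$. Regularity on $W_\infty$ therefore gives $\gr\fa\geq\gr\fb$, with strict inequality if $\fa=\theta$. Nonconstant trajectories are irreducible, so in the same way a nonempty chain gives $\gr\fb>\gr\fa$. Hence the chain is empty, $\fa=\fb\neq\theta$, and $\gamma\in\cM$.

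In both cases the drop of $\xi_n$ outside $W_R$ tends to zero as $n\to\infty$ and then $R\to\infty$. So each piece outside $W_R$ is close to a critical point, and by connectedness this point is $\fa$.

\emph{Step 3: irreducible limits.} Suppose $\gamma\in\cM$. By \ref{B}, there are gauges on the pieces in which the sum of the squared $L^2_k$ distances from $\xi_n$ to $\gamma_{T_n}$ is as small as we like, for $R$ and then $n$ large. Since $\fa$ has trivial stabilizer, the transition functions between these gauges have the form $e^\eta$, with $\|\eta\|_{L^2_{k+1}}$ bounded by a constant times the two adjacent distances. Cutting off the functions $\eta$ gives a global gauge in which $\|\xi_n-\gamma_{T_n}\|_{L^2_k}<\rho'$. Now Step 1 applies.

\emph{Step 4: the reducible limit.} Suppose $\gamma=\theta$. There are gauges on the pieces in which $\xi_n$ is uniformly close to $\theta$, and the transition functions are uniformly close to constants. Adjusting the gauges one after another, we make all but one of these constants equal to $1$. Multiplying all the gauges by $z\in S^1$ changes the last constant by $z^{\pm2}$, because the ends are glued by conjugation. So it too can be made $1$. After patching, $\xi_n=(a_n,\phi_n)$ tends to zero in $L^2_k$ of each piece, uniformly over the pieces.

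The spinor component of $\fF(a,\phi)$ vanishes when $\phi=0$. The equation $\fF(\xi_n)=0$ therefore gives
\[
\|Q_\theta\phi_n\|_{L^2_{k-1}}\leq o(1)\,\|\phi_n\|_{L^2_k}.
\]
By \eqref{eq:uniform}, $\phi_n=0$ for large $n$. Then $d^+a_n=0$, and in the gauge $d^*a_n=0$ the invertibility of $Q_\theta$ forces $a_n=0$.
\end{proof}

\subsection{Signs}

\begin{proposition}\label{prop:count}
For large $T$, we have $\deg(Q_\theta^{-1}\mu_1)=1+2N(W)$.
\end{proposition}

\begin{proof}
The reducible contributes $+1$. By Proposition~\ref{prop:gluing}, each $\gamma\in M(\fa,W,\jmath\fa)\subset\cM$ gives two further zeros of $\mu_1$. They are exchanged by the gauge transformation $-1$, which commutes with $Q_\theta$, so they have the same sign. At an irreducible solution, we may deform the gauge-fixing operator linearly from $-d^*$ to $\bfd^*$ without affecting invertibility, because $\Delta+t|\Phi|^2$ is invertible on twisted functions for $t\in[0,1]$. By \eqref{eq:uniform} and $u_T\to0$, the two zeros are therefore nondegenerate and have the sign of $Q_{\gamma_T}$ on $X_T$. By \eqref{eq:N}, we must show that this sign is $(-1)^{\gr\fa}\epsilon(\gamma)$.

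The triples $(Q,\Pi,s)$ form a convex set. Orient $\det P(Q,\Pi,s)$ by continuation from $P(Q_\theta,\Pi_\theta,1)$, and call this orientation $o$. By Lemma~\ref{lem:linear}, we may move $s$ from $1$ to $0$ through invertible operators, both at $\theta$ and at $\gamma_T$. Thus $o$ is tautological at $P(Q_\theta,\Pi_\theta,0)$, and the sign we want is that of $P(Q_{\gamma_T},\Pi_\fa,0)$ with respect to $o$.

We now recall how $\epsilon(\gamma)$ is defined \cite[\S\S20.3, 24.8, 25.2]{KM}. The definition uses the blow-up, which changes nothing at irreducibles. At the base point $\theta_0$, with eigenspinor $\psi_0$, the blown-up extended Hessian has the same positive and negative spaces as $L_\theta$, except on the plane spanned by $i\psi_0$ and the constant $c=i$. On this plane it is off-diagonal. Rotating its negative line onto the constants is compatible with $\jmath$ and turns its negative projection into $\Pi_\theta$. So $\gr\fa$ is the index of $\Pi_\theta:\im\Pi_\fa\to\im\Pi_\theta$, and $\Lambda(\fa)$ is the set of orientations of the determinant line of this map. Define an index $n(\Pi)$ and a set $\Lambda(\Pi)$ in the same way for every projection $\Pi$ with $\Pi-\Pi_\theta$ compact.

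The canonical homology orientation and the complex orientation give the invertible operator $P(Q_\theta,\Pi_\theta,0)$ its tautological orientation. Gluing on an element of $\Lambda(\Pi)$ at the incoming end, and its image under $\jmath$ at the outgoing end, transfers this to an orientation $o'$ of $\det P(Q,\Pi,0)$. The element is used twice, so its choice does not matter. By Remark~\ref{rmk:sign}, $\epsilon(\gamma)$ is the sign of $P(Q_{\gamma_T},\Pi_\fa,0)$ with respect to $o'$. It remains to show that
\begin{equation}\label{eq:sign}
o=(-1)^{n(\Pi)}o'.
\end{equation}

Both orientations are continuous in $Q$ and $\Pi$, and the projections with a given index $n$ form a connected set. If $n\geq0$, we may thus take $Q=Q_\theta$ and $\Pi=\Pi_\theta+\pi$, where $\pi$ is a spectral projection of $L_\theta$, or part of one, onto an $n$-dimensional space $F\subset\ker\Pi_\theta$. Put
\[
K=\big(Q_\theta,\ \Pi_\theta r_1-(1-\Pi)r_0\big).
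\]
Then $P(Q_\theta,\Pi_\theta,0)=(K,-\pi r_0)$ and $P(Q_\theta,\Pi,0)=(K,\pi r_1)$. The transfer defining $o'$ is the composite
\[
\det(K,\pi r_0)\otimes\det F\ \cong\ \det K\ \cong\ \det(K,\pi r_1)\otimes\det F,
\]
which is continuation along the path $(K,(1-t)\pi r_0+t\pi r_1)$. No further sign depending on $n$ can enter: on an untwisted product cylinder this path consists of invertible operators, and the product cobordism induces the identity.

So $o'$ is obtained by continuation from the invertible operator $(K,\pi r_0)$, while $o$ is obtained by continuation from $(K,-\pi r_0)$. These operators differ by $-1$ on the summand $F$ of the target, which has determinant $(-1)^n$. This proves \eqref{eq:sign} for $n\geq0$. For $n<0$, take $\Pi=\Pi_\theta-\pi$ and exchange the roles of $\Pi$ and $\Pi_\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $Z$ be a product cobordism from $Y$ to itself, with the product metric and with perturbations chosen as in Section~\ref{sec:pert}.

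\begin{lemma}\label{lem:product}
$N(Z)=0$.
\end{lemma}

\begin{proof}
Take $W=Z$ and $T$ large, so that $X_T=S^1\times Y$. For a twisted spinor $\phi$ we have
\[
\|(\partial_t+D_Y)\phi\|^2=\|\partial_t\phi\|^2+\|D_Y\phi\|^2\geq\lambda^2\|\phi\|^2.
\]
The linearized perturbation has norm at most $\lambda/2$ and does not affect forms. So the linearization $Q_\tau$ of $\mu_\tau$ at $\theta$ is invertible for all $\tau\in[0,1]$. By Lemma~\ref{lem:energy} and Proposition~\ref{prop:count},
\[
1+2N(Z)=\deg(Q_1^{-1}\mu_1)=\deg(Q_0^{-1}\mu_0).
\]

A zero of $\mu_0$ is a trajectory of $\cL$ which ends at the conjugate of its starting point. Its drop is zero, so it is gauge equivalent to a constant trajectory $(b,\psi)$ whose gauge class is fixed by $\jmath$. Then $\psi\cdot j$ is pointwise a complex multiple of $\psi$. It is also pointwise orthogonal to $\psi$, so $\psi=0$. Thus $\theta$ is the only zero of $\mu_0$, and $\deg(Q_0^{-1}\mu_0)=1$.
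\end{proof}

Consider the chain map $g=f_W-f_Z$ on $\check C(\fq)$. It induces $\jmath_*(W_*-1)$ on $HM(Y,\fs)$. Since $\bar m$ is the same for $W$ and $Z$, formula \eqref{eq:matrix} shows that $g$ vanishes on $C^s$. So $g$ has finite rank, and its Lefschetz number is $N(W)-N(Z)$. For the same reason, $g_*$ vanishes on $\im i_*$. The Hopf trace formula and Lemma~\ref{lem:product} give
\[
\Tr\big(\jmath_*(W_*-1)\big)=\Tr\big(g_*\text{ on }H_*(\check C)\big)=\Tr\big(g\text{ on }\check C\big)=N(W).
\]
By Lemma~\ref{lem:energy} and Proposition~\ref{prop:count}, $|\deg(\tX)|=|1+2N(W)|$. The theorem follows.\qed

\section{An Example}

The sign fixed in Remark~\ref{rmk:sign} does affect the formula. Let $\cS$ be the 2-twist spin of the Montesinos knot whose double branched cover is $Y=\Sigma(2,3,7)$. As described in \cite[\S5]{Kuh}, the group $HM(Y,\fs)$ has rank one and lies in odd grading, and $W_*=\jmath_*=-1$. Hence $\Tr(\jmath_*(W_*-1))=-2$ and $|\deg(\cS)|=3$, in agreement with \cite{Miy}. The opposite sign for $\jmath_*$ would give $5$.

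\end{document}
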